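\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath}
\usepackage{hyperref}

\parskip=\smallskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Notation}{Notation}
\newtheorem{Example}{Example}
\newtheorem{Construction}{Construction}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\| #1 \|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\renewcommand{\theenumi}{\alph{enumi}}

\title{Operator algebras generated by free convolution powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anshelevich and Mashburn realized the $(1+t)$'th free convolution power of a joint distribution on a Fock space, and proved that it inherits traciality and faithfulness. We describe the operator algebras generated by this realization, for all $t>0$ and all bounded tuples of rank at least two. For a trace, the $C^*$-algebra has a simple ideal of finite codimension with a unique trace, and the von Neumann algebra is the sum of a II$_1$ factor without property $\Gamma$ and a finite-dimensional algebra. The finite-dimensional pieces are explicit, and give the exact ranges of $t$ for simplicity and for factoriality. We also treat non-tracial and non-faithful states.
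\end{abstract}

\maketitle

\section{Introduction}

Every joint distribution $\mu$ has free convolution powers $\mu^{\boxplus(1+t)}$ for all $t \geq 0$, by a theorem of Nica and Speicher \cite{NS}. In one variable these powers are more regular than $\mu$ as soon as $t>0$: their singular part consists of finitely many explicit atoms \cite{BB}. In several variables, regularity is expressed through the operator algebras which the tuple generates.

Let $(\mc B,\phi)$ be a $*$-probability space. The main theorem of Anshelevich and Mashburn \cite{AM} provides Fock representations for two states $\Phi_t,\Psi_t$ on the polynomials in variables $X(f)$, $f \in \ker\phi$. Under $\Phi_t$, any tuple $(X(f_i))$ is distributed as the $(1+t)$'th free convolution power of $(f_i)$, and $\Psi_t$ is a Boolean power of $\Phi_t$. Moreover, traciality and faithfulness pass from $\phi$ to $\Phi_t$. The von Neumann algebras were computed there in examples which reduce to free or conditionally free products. Operator-valued models were later given in \cite{CJ}.

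Here we strengthen the traciality and faithfulness assertions to a structure theorem for arbitrary bounded tuples. Let $\mc B \subset \mf B(\mc H)$ be a unital $C^*$-algebra with a cyclic unit vector $\Omega$ and vector state $\phi$, and let $\mc M=\mc B''$. Let $V \subset \ker\phi$ be a self-adjoint subspace which, together with $1$, generates $\mc B$; for instance, the span of a centered self-adjoint tuple. \emph{Throughout, $t>0$ and $\dim V\Omega \geq 2$.} (A single variable generates a commutative algebra.) Denote by $\mc A$ and $\mc N$ the unital $C^*$-algebra and the von Neumann algebra generated by $X(V)$ in the GNS representation of its $\Phi_t$-distribution.

We call $\phi$ faithful if it is faithful on $\mc M$, which is automatic for a trace. In that case, list the matrix direct summands $M_{n_j}(\mf C)$ of $\mc M$, if there are any. Write $\phi=\Tr(\rho_j\,\cdot)$ on the $j$'th one, and put
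\[
t_j=\frac{1}{\Tr(\rho_j^{-1})-1}.
\]
For a trace giving weight $\alpha_j$ to this summand, $t_j=\alpha_j/(n_j^2-\alpha_j)$.

\begin{Thm}
\label{Thm:Main}
Let $\phi$ be faithful. Then $\mc A$ has a simple, infinite-dimensional closed ideal $\mc J$, with weak closure $\mc N_0$, such that the following hold.
\begin{enumerate}
\item
$\mc N \simeq \mc N_0 \oplus \bigoplus_{j :\, t<t_j} M_{n_j}(\mf C)$, and $\Phi_t$ has density $(1-t/t_j)\rho_j$ on the $j$'th matrix summand.
\item
$\mc A$ is simple if and only if it has no finite-dimensional representation. It is simple if no non-zero self-adjoint element of $V$ has an atom of mass at least $\frac{t}{1+t}$.
\item
Suppose $V\Omega \subset \mc M'\Omega$, as is the case if $\phi$ is tracial or $\dim \mc B<\infty$. Then
\[
\mc A/\mc J \simeq \bigoplus_{j :\, t \leq t_j} M_{n_j}(\mf C).
\]
In particular, $\mc A$ is simple exactly when $t>t_j$ for all $j$.
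\item
Suppose $V$ has a non-zero subspace invariant under the modular group of $\phi$. Then $\mc N_0$ is a factor. In particular, $\mc N$ is a factor exactly when $t \geq t_j$ for all $j$.
\item
If $\phi$ is tracial, then $\mc J$ has a unique tracial state, and $\mc N_0$ is a II$_1$ factor without property $\Gamma$.
\end{enumerate}
\end{Thm}

For traces, all five parts thus hold with no further assumption. Example~\ref{Ex} shows that the hypothesis in (c) cannot be dropped. We have not been able to decide whether the one in (d) can be.

Without faithfulness, infinite type I summands can appear next to a II$_1$ factor \cite{Ri}, \cite[Theorem~2]{AM}. The following statement survives, and applies to both states.

\begin{Thm}
\label{Thm:Calkin}
Let $\phi$ be any state. The GNS spaces of $X(V)$ for $\Phi_t$ and $\Psi_t$ can be identified so that the two $C^*$-algebras have the same image in the Calkin algebra. This image has a smallest non-zero closed ideal.
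\end{Thm}

When $V$ is all of $\ker\phi$, the algebras are corners of the free product $\mc B * \mf C^2$ \cite[Proposition~6]{AM}. The von Neumann algebra statements are then due to Dykema and Ueda \cite{Dy1,Ue}, and the ideals of many such free products were found by Dykema and Ivanov \cite{Dy2,Iv}. A general tuple generates only a subalgebra of that corner, to which these results do not apply. Dabrowski \cite{Da} proved factoriality and absence of property $\Gamma$ under finite free Fisher information. That condition fails whenever some $X(f)$ has an atom, which can happen even if $\mc N$ is a factor.

Yang \cite{Ya} characterized factoriality for free Poisson variables indexed by a whole algebra. Theorem~\ref{Thm:Main} covers any bounded, tracial, freely infinitely divisible tuple whose covariance has rank at least two. Indeed, $n_j^2 \leq \Tr(\rho_j)\Tr(\rho_j^{-1})$ gives $\sum_{t_j \geq t} n_j^2 \leq 1+1/t$. Taking $t=2$, such a tuple generates a II$_1$ factor without property $\Gamma$, plus at most one copy of $\mf C$.

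The proofs start from an operator factorization of $z-X(f)$ built from Biane's subordination function \cite{Bi}. It determines the eigenvectors of $X(f)$ in all representations, and a second variable turns them into wandering vectors in the sense of Popescu \cite{Po}. Eigenstates in free group algebras were studied by Paschke \cite{Pa}. We also borrow the use of left and right actions commuting modulo compact operators from \cite{AO}, and the detection of absolutely continuous spectrum by traces of commutators from \cite{CS}.

Section~\ref{Sec:Background} collects the known results we use. Section~\ref{Sec:Ideals} proves Theorem~\ref{Thm:Calkin} and parts (a)--(c) of Theorem~\ref{Thm:Main}, and Section~\ref{Sec:vN} proves parts (d) and (e).

\section{Background}
\label{Sec:Background}

Inner products are linear in the first argument, and $\chi\eta^*$ is the operator $\ip{\cdot}{\eta}\chi$. Representations are unital, and we omit their symbols.

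\subsection{The Fock representation}

Let $\mc H^\circ=\mc H \ominus \mf C\Omega$, and let $\mc F=\mf C\Omega \oplus \mc F^\circ$ be its full Fock space, so that $\mc F^\circ=\mc H^\circ \otimes \mc F$. Let $P$ be the projection onto $\mf C\Omega$ in $\mc F$, and $\ell(w)$ the left creation operator by a tensor $w$. For $S \in \mf B(\mc H^\circ)$, let $p(S)$ be $S \otimes 1$ on $\mc F^\circ$ and $0$ on $\Omega$. For $\eta,\eta' \in \mc H^\circ$,
\[
\ell(\eta)^*\ell(\eta')=\ip{\eta'}{\eta}, \quad p(S)\ell(\eta)=\ell(S\eta), \quad P=1-p(1).
\]
These operators generate a $C^*$-algebra $\mc D$, the closed span of the elements $\ell(w)\ell(w')^*$ and $\ell(w)p(S)\ell(w')^*$.

\begin{Construction}
Put $C=(t+P)^{1/2}$ and $K=t^{-1/2}C$. Define $W:\mc F \to \mc H \otimes \mc F$ by $W\zeta=\Omega \otimes C\zeta+(1-P)\zeta$, so that $W^*W=1+t$. For $b \in \mf B(\mc H)$, let $\xi_b=b\Omega-\phi[b]\Omega$, let $T_b$ be the compression of $b$ to $\mc H^\circ$, and set
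\[
X(b)=W^*(b \otimes 1)W=\phi[b]C^2+\ell(\xi_b)C+C\ell(\xi_{b^*})^*+p(T_b) \in \mc D.
\]
For centered $f$ we have $X(f)=KY(f)K$, where
\[
Y(f)=\sqrt t\,\ell(\xi_f)+\sqrt t\,\ell(\xi_{f^*})^*+p(T_f).
\]
After rescaling each tensor power, $X(f)$ and $Y(f)$ are the operators of \cite{AM}. Their distributions in the vacuum state $\Phi$ are $\Phi_t$ and $\Psi_t$.
\end{Construction}

The operators $X(f)$ and $Y(f)$ differ by finite rank, and have the same compression $X^\circ(f)$ to $\mc F^\circ$. Let $\mc L^\circ$ be the smallest closed $X^\circ(V)$-invariant subspace containing $\{\xi_f : f \in V\}$. Then $\mc L=\mf C\Omega \oplus \mc L^\circ$ is the cyclic subspace of $\Omega$ for both $X(V)$ and $Y(V)$. From now on, $\mc A$ and $\mc N$ denote the algebras generated by $X(V)$ on all of $\mc F$. Those of the introduction are their restrictions to $\mc L$.

Suppose $\phi$ is faithful, with modular group $\sigma$. By \cite[Proposition~6]{AM}, $X(b) \mapsto (1+t)qbq$ identifies $(X(\mc M)'',\Phi)$ with a corner of the free product $\mc M * W^*(q)$, where $q$ is a projection of trace $\frac{1}{1+t}$. By the standard properties of free products \cite[Section~2]{Ue}, $\Phi$ is faithful on $X(\mc M)''$, with modular group $X(b) \mapsto X(\sigma_s(b))$. In particular, restriction to $\mc L$ is injective on $\mc N$.

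For $b' \in \mc M'$, let $X^r(b')$ be the mirror image of $X(b')$, acting at the right end of tensors. It commutes with $X(b)$ for $b \in \mc M$. Indeed, for centered $b,b'$ this is immediate on tensors of length at least $2$, and in lengths $0$ and $1$ it amounts to the four block entries of $bb'=b'b$ on $\mf C\Omega \oplus \mc H^\circ$. Also, $[X^r(b'),\ell(\eta)]$ has finite rank.

\subsection{Subordination}

Fix self-adjoint $f,g \in V$ with $\xi_f,\xi_g$ linearly independent. Every self-adjoint $f \in V$ with $\xi_f \neq 0$ has such a companion $g$. Write $\xi=\xi_f$, $T=T_f$ and $x=X(f)$.

By \cite[Lemmas 2--4]{Bi}, the function $H(\omega)=\omega+t\ip{(\omega-T)^{-1}\xi}{\xi}$ maps
\[
\{\omega \in \mf C^+ : t\norm{(\omega-T)^{-1}\xi}^2<1\}
\]
conformally onto $\mf C^+$, and extends to a homeomorphism of the closures. At a real point $\omega$ of the closure, $\xi$ lies in the range of $\omega-T$. If $(\omega-T)^{-1}\xi$ denotes its preimage orthogonal to the kernel, the formula for $H$ and the non-strict inequality remain valid there.

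\begin{Notation}
For $z \in \mf C^+ \cup \mf R$, let $\omega=\omega(z)=H^{-1}(z)$, and
\[
u_z=\sqrt t\,(\omega-T)^{-1}\xi, \qquad \tilde u_z=\sqrt t\,(\bar\omega-T)^{-1}\xi.
\]
Define two disjoint subsets of $\mf R$,
\[
U_f=\{\lambda : \im\omega(\lambda)>0\}, \qquad F_f=\{\lambda : \lambda=(1+t)\omega(\lambda)\}.
\]
\end{Notation}

We have $\norm{\tilde u_z}=\norm{u_z} \leq 1$ and $\im z=(1-\norm{u_z}^2)\im\omega$, so $\norm{u_\lambda}=1$ on $U_f$. The open set $U_f$ is not empty. Otherwise the domain above would be all of $\mf C^+$, and Stieltjes inversion would give $\xi=0$. Since $\sqrt t\,\ip{u_z}{\xi}=z-\omega$, in $\mc H$ we have
\begin{equation}
\label{Eq:Resolvent}
(\omega-f)(\sqrt t\,\Omega+u_z)=t^{-1/2}\bigl((1+t)\omega-z\bigr)\Omega,
\end{equation}
and likewise for $\bar\omega,\tilde u_z,\bar z$. So for $\lambda \in F_f$, the distribution of $f$ has an atom of mass at least $\frac{t}{1+t}$ at $\omega(\lambda)$. In particular, $F_f$ is finite.

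\subsection{Trace class perturbations}

Let $h,h'$ be bounded self-adjoint operators and $Z$ a bounded operator.
\begin{itemize}
\item[(S1)]
If $h'Z-Zh$ is trace class, then $e^{ish'}Ze^{-ish}$ converges strongly on the absolutely continuous subspace of $h$ as $s \to \infty$, and the limit intertwines $h$ and $h'$ (Pearson, \cite[Theorem XI.7]{RS}).
\item[(S2)]
If the spectral measure of $h$ at $\zeta$ has a density bounded by $M$, then
\[
\int |\ip{Ze^{-ish}\zeta}{e^{-ish}\zeta}|\,ds \leq 2\pi M\norm{Z}_1.
\]
For $Z$ of rank one this follows from Plancherel's theorem, and the general case by summation.
\item[(S3)]
If $h$ has purely singular spectrum and $[h,Z]$ is trace class, then $\Tr[h,Z]=0$. Indeed, one may assume that the space is separable, and then $h$ is diagonal modulo the trace class \cite{CP}.
\end{itemize}

\section{Eigenvectors and ideals}
\label{Sec:Ideals}

\subsection{A factorization}

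\begin{Lemma}
\label{Lemma:Factor}
For $z \in \mf C^+ \cup \mf R$, let $D_z=p(\omega-T)+(\omega-\frac{z}{1+t})P$. Then
\begin{equation}
\label{Eq:Factor}
z-x=K\,(1-\ell(\tilde u_z))^*\,D_z\,(1-\ell(u_z))\,K.
\end{equation}
The vacuum distribution $\mu_f$ of $x$ is carried by $U_f \cup F_f$, and has a continuous, strictly positive density on $U_f$.
\end{Lemma}

\begin{proof}
We have $D_z\ell(u_z)=\sqrt t\,\ell(\xi)$, $\ell(\tilde u_z)^*D_z=\sqrt t\,\ell(\xi)^*$, and $\ell(\tilde u_z)^*D_z\ell(u_z)=z-\omega$. So the three middle factors multiply to $z(1-\frac{P}{1+t})-Y(f)=zK^{-2}-Y(f)$, which proves \eqref{Eq:Factor}.

Since $\im\omega \geq \im z$, the operator $D_z$ is invertible for $z \in \mf C^+ \cup U_f$. Inverting \eqref{Eq:Factor} for $z \in \mf C^+$ gives
\[
G(z):=\ip{(z-x)^{-1}\Omega}{\Omega}=\frac{t}{(1+t)\omega(z)-z}.
\]
This function extends continuously to $\mf R \setminus F_f$, where it is non-real exactly on $U_f$.
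\end{proof}

\begin{Defn}
Let $\mc K$ be a representation space of $\mc D$, and $u \in \mc H^\circ$. A vector $\zeta \in \mc K$ is \emph{$u$-coherent} if $P\zeta=0$ and $\ell(\eta)^*\zeta=\ip{u}{\eta}\zeta$ for all $\eta \in \mc H^\circ$. A vector $\psi \in \mc K$ is \emph{wandering} if $P\psi=0$ and $\ell(w)\psi \perp \psi$ for all tensors $w$ of positive length.
\end{Defn}

A contraction and its adjoint have the same fixed vectors. So for $\norm u=1$, the $u$-coherent vectors are those fixed by $\ell(u)$. By the description of $\mc D$, all such unit vectors define the same state $\theta_u$, a Cuntz state, which is weak-$*$ continuous in $u$. It exists as a limit of the vector states of $n^{-1/2}\sum_{k=1}^n u^{\otimes k}$. We write $\Omega_u$ for its GNS vector. By \eqref{Eq:Factor} and its adjoint, $x\Omega_u=\lambda\Omega_u$ if $\lambda \in U_f$ and $u \in \{u_\lambda,\tilde u_\lambda\}$.

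\begin{Lemma}
\label{Lemma:Eigen}
Let $\zeta$ be a unit vector in a representation of $\mc D$, with $x\zeta=\lambda\zeta$.
\begin{enumerate}
\item
If $\lambda \in U_f$, the state of $\zeta$ is a convex combination of $\theta_{u_\lambda}$ and $\theta_{\tilde u_\lambda}$.
\item
If $\lambda \notin U_f$, then $D_\lambda(1-\ell(u_\lambda))K\zeta=0$.
\item
If $\lambda \notin U_f \cup F_f$ and $\phi$ is faithful, then $\omega(\lambda)-f$ is injective and $\zeta$ is $u_\lambda$-coherent.
\end{enumerate}
\end{Lemma}

\begin{proof}
Drop the index $\lambda$, and put $\kappa=(1-\ell(u))K\zeta$ and $\beta=D\kappa$. By \eqref{Eq:Factor}, $\beta$ is fixed by $\ell(\tilde u)^*$, and hence by $\ell(\tilde u)$.

(a) Let $\zeta_-=\beta/(\omega-\bar\omega)$. By the resolvent identity,
\[
\kappa=D^{-1}\ell(\tilde u)\beta=\ell\bigl((\omega-T)^{-1}\tilde u\bigr)\beta=\ell(\tilde u-u)\zeta_-=(1-\ell(u))\zeta_-.
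\]
So $\zeta_+=K\zeta-\zeta_-$ is fixed by $\ell(u)$. As $P\zeta_\pm=0$, we get $\zeta=\zeta_++\zeta_-$. Since $u \neq \tilde u$ are unit vectors, $\ip{\zeta_+}{\zeta_-}=\ip{u}{\tilde u}\ip{\zeta_+}{\zeta_-}$ vanishes. For each spanning element $a$ of $\mc D$, $\ip{a\zeta_+}{\zeta_-}$ is a multiple of this inner product, so there are no cross terms.

(b) Now $\omega$ is real and $\tilde u=u$. Suppose $\beta \neq 0$, so that $\norm u=1$. Choose $\eta_n$ with $(\omega-T)\eta_n \to u$. Then
\[
\ell(u)^*\kappa=\lim_n \ell(\eta_n)^*\beta \in \mf C\beta,
\]
while $\ip{\ell(u)^*\kappa}{\beta}=\ip{\kappa}{\beta}=\ip{K\zeta}{(1-\ell(u)^*)\beta}=0$. Thus $\ell(u)^*\kappa=0$, which says that $\ell(u)^*$ fixes $K\zeta$. Then so does $\ell(u)$, and $\kappa=0$, a contradiction.

(c) By \eqref{Eq:Resolvent}, the kernel projection of $\omega-f$ kills $\Omega$, so it is zero. A vector in $\ker(\omega-T)$ is orthogonal to $\xi$, and so lies in $\ker(\omega-f)$. Hence $\omega-T$ has dense range. Now $D\kappa=0$ gives $P\kappa=0$ and $\ell(\eta)^*\kappa=0$ for all $\eta$, which means that $\zeta$ is $u$-coherent.
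\end{proof}

\subsection{Wandering vectors}

For $u \in \mc H^\circ$, let $v(u)$ be the component of $\sqrt t\,\xi_g+T_gu$ orthogonal to $u$.

\begin{Lemma}
\label{Lemma:Second}
\
\begin{enumerate}
\item
Let $\zeta$ be a $u$-coherent unit vector. For each self-adjoint $b \in V$, the vector $\psi_b=X(b)\zeta-\ip{X(b)\zeta}{\zeta}\zeta$ is wandering. If $v(u) \neq 0$, then $\psi_g \neq 0$. If $\norm u=1$, then $\psi_g=\ell(v(u))\zeta$.
\item
The set $U_f'=\{\lambda \in U_f : v(u_\lambda) \neq 0,\ v(\tilde u_\lambda) \neq 0\}$ is open and non-empty. If $\phi$ is faithful, then $U_f'=U_f$.
\item
Suppose $\phi$ is faithful and $v(u_\lambda)=0$ for some $\lambda \notin F_f$. Then $f\Omega \notin \mc M'\Omega$, and some non-zero self-adjoint element of $V$ has an atom of mass at least $\frac{t}{1+t}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We have $PX(b)\zeta=0$ and
\[
\ell(\eta)^*X(b)\zeta=\bigl\langle \sqrt t\,\xi_b+T_bu+\sqrt t\,\ip{u}{\xi_b}u,\ \eta \bigr\rangle\,\zeta.
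\]
So $\ell(w)^*\psi_b \in \mf C\zeta$ for $w$ of positive length, while $\psi_b \perp \zeta$. Taking $\eta=v(u)$ gives the second claim. The third follows by substituting $\zeta=\ell(u)\zeta$ in $p(T_g)\zeta$.

(b), (c) With $u=\sqrt t\,(\omega-T)^{-1}\xi$, the function $\omega \mapsto \omega u \wedge (\sqrt t\,\xi_g+T_gu)$ is analytic on $\mf C \setminus \mf R$ and tends to $t\,\xi_f \wedge \xi_g \neq 0$ at infinity. So its zeros are isolated, which gives the first claim in (b).

Let $\phi$ be faithful, $\lambda \notin F_f$, and $v(u_\lambda)=0$; the case of $\tilde u_\lambda$ is the same. Put $\hat u=\sqrt t\,\Omega+u_\lambda$. Then $(g-\alpha)\hat u=c'\Omega$ for some scalars $\alpha,c'$, and $(\omega-f)\hat u=c\,\Omega$ with $c \neq 0$ by \eqref{Eq:Resolvent}. So the non-zero element
\[
b=g-\alpha-\tfrac{c'}{c}(\omega-f)
\]
kills $\hat u$, and $\hat u$ is not separating for $\mc M$. If $\omega$ or $\alpha$ were non-real, $\hat u$ would be the image of $\Omega$ under an invertible element of $\mc M$, hence separating. So both are real, and in particular $\lambda \notin U_f$. Pairing with $\hat u$ shows that $c,c'$ are real. Thus $b$ is self-adjoint, and its kernel projection has state at least $t/\norm{\hat u}^2 \geq \frac{t}{1+t}$.

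Finally, suppose $f\Omega=f'\Omega$ with $f' \in \mc M'$. Then $(\omega-f)(\omega-f')\hat u=c(\omega-f)\Omega$. As in Lemma~\ref{Lemma:Eigen}(c), $\omega-f$ is injective, so $(\omega-f')\hat u=c\,\Omega$. Then $\hat u$ is cyclic for $\mc M'$, a contradiction.
\end{proof}

A wandering unit vector $\psi \in \mc K$ defines an isometry $r_\psi:\mc F^\circ \to \mc K \ominus \mf C\psi$ by $r_\psi w=\ell(w)\psi$. Directly from the definitions, for self-adjoint $b \in V$,
\begin{equation}
\label{Eq:Intertwine}
X(b)\,r_\psi=r_\psi X^\circ(b)+\sqrt t\,\psi\,\xi_b^*.
\end{equation}

\begin{Lemma}
\label{Lemma:Wandering}
Let $e$ be a projection on $\mc K$ which commutes with $\mc A$.
\begin{enumerate}
\item
Let $\psi_n$ be wandering unit vectors with $(1-e)\psi_n \to 0$, and $B_n=r_{\psi_n}^*e\,r_{\psi_n}$. Then $\norm{[X^\circ(b),B_n]}_1 \to 0$ for $b \in V$. If $B_nw \to 0$, then $w \perp \mc L^\circ$.
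\item
If $e\mc K$ contains a non-zero wandering vector, then each $a \in \mc A$ which vanishes on $e\mc K$ is compact on $\mc L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $b=b^*$, and $\chi_n=r_{\psi_n}^*e\psi_n=-r_{\psi_n}^*(1-e)\psi_n \to 0$. By \eqref{Eq:Intertwine},
\[
[X^\circ(b),B_n]=\sqrt t\,(\chi_n\xi_b^*-\xi_b\chi_n^*).
\]
This proves the first claim, and shows that $\{w : B_nw \to 0\}$ is invariant under $X^\circ(V)$. For $w$ in this subspace, $e\,r_{\psi_n}w \to 0$, and so
\[
\sqrt t\,\ip{w}{\xi_b}=\ip{X(b)r_{\psi_n}w}{\psi_n}=\ip{X(b)e\,r_{\psi_n}w}{\psi_n}+o(1) \to 0.
\]
Hence the subspace is orthogonal to $\mc L^\circ$.

(b) Let $\psi \in e\mc K$ be a wandering unit vector. By \eqref{Eq:Intertwine}, $e\,r_\psi$ intertwines each $X^\circ(b)$ with the compression of $X(b)$ to $e\mc K \ominus \mf C\psi$. So does the partial isometry $Z$ in its polar decomposition. By (a) for a constant sequence, $Z$ is isometric on $\mc L^\circ$. Set $Z\Omega=0$. Then $aZ-Za$ is compact for all $a \in \mc A$, and the claim follows.
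\end{proof}

\subsection{The ideal $\mc J$}

Let $\mc J$ be the closed ideal of $\mc A$ generated by all $k(X(f))$, where $f=f^* \in V$, $\xi_f \neq 0$, and $k \in C_c(U_f')$. By Lemma~\ref{Lemma:Factor}, the essential spectrum of $X(f)$ on $\mc L$ contains $U_f$. So $\mc J$ has infinite-dimensional image in the Calkin algebra of $\mc L$.

\begin{Prop}
\label{Prop:Ideals}
Each closed ideal of $\mc A$ either contains $\mc J$ or acts on $\mc L$ by compact operators. Each finite-dimensional representation of $\mc A$ kills $\mc J$. If $\phi$ is faithful, $\mc J$ is simple.
\end{Prop}

\begin{proof}
Suppose $\mc I \not\supset \mc J$. Then for some $f$, the spectrum of $x=X(f)$ in $\mc A/\mc I$ contains a point $\lambda \in U_f'$. Choose a state on $\mc A$ which kills $\mc I$ and $(x-\lambda)^2$, and extend it to $\mc D$. By Lemma~\ref{Lemma:Eigen}(a), $\theta_u$ kills $\mc I$ for $u=u_\lambda$ or $u=\tilde u_\lambda$. So $\mc I$ vanishes on $\overline{\mc A\Omega_u}$, which contains a non-zero wandering vector by Lemma~\ref{Lemma:Second}(a). Now apply Lemma~\ref{Lemma:Wandering}(b). The second claim follows, since an ideal of finite codimension cannot act compactly.

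Let $\phi$ be faithful, and suppose $0 \neq \mc I \subsetneq \mc J$. Then $\mc I$ contains a projection $e \neq 0$ of finite rank on $\mc L$. As $\Omega$ is separating, $e\mc A$ is finite-dimensional. So $e$ generates a finite-dimensional ideal. The action of $\mc A$ on this ideal does not kill $\mc J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Calkin}]
Both GNS spaces are $\mc L$, and each $X(f)-Y(f)$ has finite rank. By Proposition~\ref{Prop:Ideals}, the image of $\mc J$ is the smallest non-zero closed ideal of the common image in the Calkin algebra.
\end{proof}

\subsection{The finite-dimensional part}

For the rest of the paper, $\phi$ is faithful. Let $\pi_j:\mc M \to M_{n_j}(\mf C)$ be the quotient maps. They are irreducible and pairwise inequivalent on $\mc B$.

\begin{Lemma}
\label{Lemma:Atomic}
Let $\mc K_0$ be a closed $\mc A$-invariant subspace in a representation of $\mc D$. Suppose that for each non-zero $f=f^* \in V$, the spectrum of $X(f)$ on $\mc K_0$ lies in $F_f$. Then $\mc K_0$ is a direct sum of representations of the form $X(f) \mapsto (1+t)\pi_j(f)$, with $t \leq t_j$. If $\mc K_0 \subset \mc F$, then moreover $(1+t)(f \otimes 1)W=WX(f)$ on $\mc K_0$.
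\end{Lemma}

\begin{proof}
Let $\lambda \in F_f$, $\omega=\omega(\lambda)$, and
\[
Q_0=\omega C-\ell(\xi)^*, \qquad Q=p(\omega-T)-\ell(\xi)C=D_\lambda(1-\ell(u_\lambda))K.
\]
On $\mc F$ we have $((\omega-f) \otimes 1)W\zeta=\Omega \otimes Q_0\zeta+Q\zeta$. So in $\mc D$,
\[
\lambda-x=CQ_0+Q, \qquad X((\omega-f)^2)=Q_0^*Q_0+Q^*Q.
\]
By Lemma~\ref{Lemma:Eigen}(b), a $\lambda$-eigenvector of $x$ is killed by $Q$, and hence by $Q_0$. Since $F_f$ is finite, the eigenvectors span $\mc K_0$. This gives the last claim.

Let $\Theta:\mf B(\mc H) \to \mf B(\mc K_0)$ be the compression of the unital completely positive map $\frac{1}{1+t}X$. We have just shown that the positive operator $\Theta(f^2)-\Theta(f)^2$ kills every eigenvector of $x$, so it is zero. Thus $\mc B$ lies in the multiplicative domain of $\Theta$, and $\pi=\Theta|_{\mc B}$ is a representation. Since $X(\Omega\Omega^*)=C^2 \geq t$, for $b_1,\ldots,b_m \in \mc B$ we get
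\begin{equation}
\label{Eq:Index}
\frac{t}{1+t}\sum_i \pi(b_i)\pi(b_i)^* \leq \Theta\Bigl(\sum_i b_i\Omega\Omega^*b_i^*\Bigr) \leq \Bigl\| \sum_i (b_i\Omega)(b_i\Omega)^* \Bigr\|.
\end{equation}
In particular $\norm{\pi(b)}^2 \leq \frac{1+t}{t}\phi[b^*b]$. By Kaplansky's theorem, $\pi$ extends to a normal representation of $\mc M$ which satisfies \eqref{Eq:Index}. Each non-zero projection under its support has state at least $\frac{t}{1+t}$. So $\pi(\mc M)$ is finite-dimensional, and $\pi$ is a direct sum of copies of the $\pi_j$.

If $\pi_j$ occurs, choose matrix units $E_{ik}$ with $\rho_j=\sum_k d_kE_{kk}$. The vectors $\epsilon_{ik}=d_k^{-1/2}E_{ik}\Omega$ are orthonormal. For them, \eqref{Eq:Index} reads $\frac{t}{1+t}\Tr(\rho_j^{-1}) \leq 1$, that is, $t \leq t_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(a)--(c)]
(a) Let $e_0$ be the unit of $\mc N_0$. It dominates each $1_{U_f}(X(f))$. By Lemma~\ref{Lemma:Factor} and the faithfulness of $\Phi$, Lemma~\ref{Lemma:Atomic} applies to $(1-e_0)\mc F$. So this space is spanned by the ranges of maps $\iota:\mf C^{n_j} \to \mc F$ such that $W\iota$ intertwines $\pi_j(b)$ and $b \otimes 1$. Conversely, any such $\iota$ satisfies $X(f)\iota=(1+t)\iota\pi_j(f)$, so it has range in $(1-e_0)\mc F$ by Proposition~\ref{Prop:Ideals}. It remains to find these maps.

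Let $\zeta_i$ be the images of the basis vectors under $\iota$. The condition is that $W\zeta_i=\sum_k \epsilon_{ik} \otimes \chi_k$ for some $\chi_k \in \mc F$. As $\ip{\epsilon_{ik}}{\Omega}=\delta_{ik}d_i^{1/2}$, it means that
\[
\chi_i=d_i^{-1/2}C\zeta_i, \qquad \zeta_i^{(m+1)}=\sum_k \epsilon_{ik} \otimes \chi_k^{(m)}-d_i^{1/2}\,\Omega \otimes \chi_i^{(m)},
\]
where superscripts indicate components of given length. So the vacuum coefficients $c_i$ of the $\zeta_i$ can be chosen freely, and determine the rest. Put $a_m=\sum_k \norm{\chi_k^{(m)}}^2$. Then $\norm{\zeta_i^{(m+1)}}^2=a_m-d_i\norm{\chi_i^{(m)}}^2$, and therefore
\[
a_{m+1}=t\bigl(\Tr(\rho_j^{-1})-1\bigr)a_m=\frac{t}{t_j}\,a_m.
\]
Thus non-zero solutions in $\mc F$ exist exactly when $t<t_j$. In that case
\[
\iota^*\iota=\frac{1}{1+t}\sum_m a_m=\frac{1}{1-t/t_j}\sum_k d_k^{-1}|c_k|^2, \qquad \iota^*\Omega=(\bar c_k)_k.
\]
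Summing over an orthonormal basis of solutions gives the density $(1-t/t_j)\rho_j$.

(b), (c) By (a), $X(f) \mapsto (1+t)\pi_j(f)$ is a representation of $\mc A$ for $t<t_j$. The operators $X(f)$ on $\mc F$ are norm continuous in $t$, so the same is true for $t=t_j$. These representations kill $\mc J$. There are now two cases.

Suppose first that for each non-zero $f=f^* \in V$, the spectrum of $X(f)$ in $\mc A/\mc J$ lies in $F_f$. Every representation of $\mc A$ is contained in the restriction of a representation of $\mc D$. So by Lemma~\ref{Lemma:Atomic}, $\mc A/\mc J \simeq \bigoplus_{t \leq t_j} M_{n_j}(\mf C)$.

Otherwise, one of these spectra contains a point $\lambda \notin F_f$, and necessarily $\lambda \notin U_f$. Choose a state on $\mc D$ which kills $\mc J$ and $(x-\lambda)^2$. Its GNS vector $\zeta$ is $u_\lambda$-coherent by Lemma~\ref{Lemma:Eigen}(c). Since $\mc J$ does not act compactly on $\mc L$, Lemma~\ref{Lemma:Wandering}(b) forces all the vectors $\psi_b$ of Lemma~\ref{Lemma:Second}(a) to vanish. So $\zeta$ defines a character of $\mc A$, and $v(u_\lambda)=0$.

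In either case, if $\mc J \neq \mc A$ then $\mc A$ has a finite-dimensional representation. This proves the first claim in (b). By Lemma~\ref{Lemma:Second}(c), the second case is excluded by the hypothesis in (c). It is also excluded by the condition on atoms in (b), under which all $F_f$ are empty, so that $\mc J=\mc A$.
\end{proof}

\begin{Example}
\label{Ex}
The second case does occur. On $\ell^2$, let $a=\mathrm{diag}(1/n)$, and let $b$ be the projection onto $y=(1/n)_n$, which is not in the range of $a$. Let $S$ be an injective Hilbert--Schmidt operator whose range is dense in $y^\perp$, scaled so that $\Omega=aS$ has Hilbert--Schmidt norm $1$. Then $\Omega$ is injective with dense range. So it is cyclic and separating for $\mc M=W^*(a,b)=\mf B(\ell^2)$, acting on the Hilbert--Schmidt operators. Let $V$ be spanned by $a-\phi[a]$ and $b-\phi[b]$.

Since $\ip{S}{\Omega}>0$ and $S \notin \mf C\Omega$, there is a $t$ for which $S$ is proportional to $\sqrt t\,\Omega+u$, with $u \in \mc H^\circ$ a unit vector. From $aS=\Omega$ and $bS=0$ we get $\sqrt t\,\xi_f+T_fu \in \mf Cu$ for all $f \in V$. Hence $\theta_u$ is a character of $\mc A$, although $\mc M$ has no matrix summand.
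\end{Example}

\section{von Neumann algebras}
\label{Sec:vN}

We first show that every central summand of $\mc N_0$ nearly contains a wandering vector.

\begin{Lemma}
\label{Lemma:Approx}
Let $e \leq e_0$ be a non-zero central projection of $\mc N$. There are wandering unit vectors $\psi_n \in \mc F$ with $(1-e)\psi_n \to 0$.
\end{Lemma}

\begin{proof}
Let $I$ be an open interval with compact closure in $U_f$. Since $\mc J$ is simple, $e\,1_I(x) \neq 0$. Given $\varepsilon>0$, choose $\gamma \in \mc F$ of finite length $m$ with $\norm{1_I(x)\gamma}>1$ and $\norm{(1-e)\gamma} \leq \varepsilon$. For $z=\lambda+iy$, write $R=(z-x)^{-1}$. By the spectral theorem,
\[
\liminf_{y \downarrow 0}\ \frac{y}{\pi}\int_I \Bigl(\norm{R\gamma}^2-\varepsilon^{-2}\norm{(1-e)R\gamma}^2\Bigr)d\lambda>0.
\]
So we can choose $\lambda=\lambda(y) \in I$ such that $\norm{(1-e)R\gamma} \leq \varepsilon\norm{R\gamma}$, and $\norm{R\gamma} \to \infty$ as $y \downarrow 0$.

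Put $u=u_z$. By \eqref{Eq:Factor}, $KR\gamma=\sum_{k \geq 0} \ell(u)^k\gamma'$, where
\[
\gamma'=D_z^{-1}(1-\ell(\tilde u_z)^*)^{-1}K^{-1}\gamma
\]
has length at most $m$ and stays bounded. Let $\zeta$ be the normalization of $\sum_{k>m} \ell(u)^k\gamma'=R\gamma+O(1)$. Then $\norm{(1-e)\zeta} \leq \varepsilon+o(1)$ and $\ell(u)\zeta=\zeta+o(1)$. As in Lemma~\ref{Lemma:Second}(a), it follows that
\[
X(g)\zeta=c\,\zeta+\ell(v(u))\zeta+o(1).
\]
By Lemma~\ref{Lemma:Second}(b) and continuity, for small $y$ the numbers $|c|$ and $\norm{v(u)}^{-1}$ are bounded independently of $\varepsilon$. So the unit vector $\psi=\ell(v(u))\zeta/\norm{v(u)}$ satisfies $\norm{(1-e)\psi}=O(\varepsilon)$ for small $y$.

Finally, $\psi$ is a sum of tensors which begin with $v(u) \perp u$ and have length greater than $m$. For $w$ of positive length, $\ell(w)^*\psi$ is a sum of tensors which begin with $u$ or have length at most $m$. So $\psi$ is wandering.
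\end{proof}

\begin{Prop}
\label{Prop:Factor}
If $V$ contains an eigenvector $b$ of the modular group, then $\mc N_0$ is a factor.
\end{Prop}

\begin{proof}
The element $h=X(b)^*X(b)$ lies in the centralizer of $\Phi$.

\emph{Step 1: $h$ has absolutely continuous spectrum.} Let $Z$ be the right creation operator by $\gamma=\xi_{b^*} \otimes \xi_b$. Each homogeneous part of $h$ commutes with $Z$ up to finite rank. Only the part of degree $-2$ contributes to the trace, and it equals $t\,\ell(\gamma)^*$ up to finite rank. Evaluating in lengths $0$ and $1$,
\[
\Tr[h,Z]=t\Tr[\ell(\gamma)^*,Z]=t\bigl(\norm\gamma^2+|\ip{\xi_b}{\xi_{b^*}}|^2\bigr)>0.
\]
By (S3) and the faithfulness of $\Phi$, $h$ has a spectral projection $e_1 \neq 0$ such that its spectral measure at $e_1\Omega$ has a bounded density.

It suffices to show that $e \geq e_1$ for every non-zero central projection $e \leq e_0$. Put $\zeta=(1-e)e_1\Omega \in \mc L$ and $\zeta_s=e^{-ish}\zeta$. Then $\zeta$ also has bounded spectral density, and $\zeta_s \to 0$ weakly as $s \to \infty$.

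\emph{Step 2: if $Z \in \mf B(\mc F)$ commutes with $X(V)$ up to finite rank, then $eZ\zeta_s \to 0$.} By (S1), $\chi=\lim_s e^{ish}eZ\zeta_s \in e\mc F$ exists. With $\chi_s=e^{-ish}\chi$,
\[
\norm\chi^2=\lim_s\ \ip{[e,Z]\zeta_s}{\chi_s}.
\]
Let $a \in \mc A$ be self-adjoint contractions tending strongly to $e$. For $y' \in \mc N'$, since $h$ is in the centralizer,
\[
\norm{(a-e)e^{-ish}y'\Omega} \leq \norm{y'}\,\norm{(a-e)\Omega}.
\]
As $\mc N'\Omega$ is dense, $(a-e)\zeta_s$ and $(a-e)\chi_s$ tend to $0$ uniformly in $s$. For fixed $a$, the operator $[a,Z]$ is compact, so $[a,Z]\zeta_s \to 0$. Hence $\chi=0$.

\emph{Step 3.} Let $h^\circ=X^\circ(b)^*X^\circ(b)$, extended by $0$ on $\Omega$. It preserves $\mc L$ and differs from $h$ by finite rank. By (S1), there is $w \in \mc L$ with $\norm{\zeta_s-w_s} \to 0$, where $w_s=e^{-ish^\circ}w$. Its spectral measure for $h^\circ$ is that of $\zeta$ for $h$. In particular $w \in \mc L^\circ$.

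Take $\psi_n$ from Lemma~\ref{Lemma:Approx}, and $B_n$ as in Lemma~\ref{Lemma:Wandering}. By \eqref{Eq:Intertwine}, Step 2 applies to $Z=r_{\psi_n}(1-P)$. So for each $n$, $\ip{B_nw_s}{w_s} \to 0$ as $s \to \infty$. Integrating the derivative in $s$ and using (S2),
\[
\ip{B_nw}{w} \leq \int_0^\infty |\ip{[h^\circ,B_n]w_s}{w_s}|\,ds \leq \mathrm{const}\cdot\norm{[h^\circ,B_n]}_1.
\]
By Lemma~\ref{Lemma:Wandering}(a), the right-hand side tends to $0$, and therefore $w \perp \mc L^\circ$. So $w=0$, $\zeta=0$, and $(1-e)e_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(d)]
Replace $V$ by the weak-$*$ closed space $\{b \in \mc M : \phi[b]=0,\ X(b) \in \mc N\}$. This changes neither $\mc M$ nor $\mc N$. It does not change $\mc N_0$ either, since $(1-e_0)\mc N$ is the largest finite-dimensional summand of $\mc N$. By Proposition~\ref{Prop:Factor}, we may assume that $V$ contains no eigenvector of $\sigma$.

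Some $f=f^* \neq 0$ has its whole orbit in $V$. After smoothing it with a Gaussian, we may assume that $f\Omega=f'\Omega$ with $f' \in \mc M'$. The ergodic averages of $e^{i\alpha s}\sigma_s(f)$ lie in $V$, so they vanish for all real $\alpha$. By Wiener's theorem, there is a net $f_n=\sigma_{s_n}(f)$ with $f_n \to 0$ weakly. We may assume that $f_n^2$ has a weak limit $b$. The corresponding translates $f_n' \in \mc M'$ of $f'$ are bounded and also tend weakly to $0$.

For $\zeta \in \mc F$, the component of $(f_n \otimes 1)W\zeta$ in $\Omega \otimes \mc F$ tends to $0$. So
\[
X(f_n)\zeta=(f_n \otimes 1)W\zeta+o(1).
\]
In particular $X(f_n)^2 \to X(b)$ weakly, and $X(b) \in \mc N$.

Now let $\zeta=e\Omega$ with $e$ central in $\mc N$. Then $X(f_n)\zeta=X^r(f_n')\zeta$. Consider the parts of length at least $2$ of the two sides. Up to $o(1)$, they arise from fixed vectors by applying $f_n$ to the first tensor factor and $f_n'$ to the last one, respectively. So their inner product tends to $0$, as one checks on elementary tensors. Being equal, both parts tend to $0$. Therefore $(b \otimes (1-P))W\zeta=0$.

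Both conclusions hold for each $\sigma_s(b)$, and so for the ergodic average $\bar b$. The first one shows that $\bar b-\phi[\bar b]$ is a fixed element of $V$, so $\bar b=\phi[f^2]>0$. The second one then gives $(1-P)\zeta=0$, and $e$ is a scalar.
\end{proof}

Two more lemmas are needed for the tracial case.

\begin{Lemma}
\label{Lemma:Lebesgue}
In any representation of $\mc D$, the spectral measure of $x$ at a wandering unit vector $\psi$ is equivalent to Lebesgue measure on $U_f$.
\end{Lemma}

\begin{proof}
Let $G_\psi$ be its Cauchy transform, and $\Sigma(z)=\ip{(z-X^\circ(f))^{-1}\xi}{\xi}$. By \eqref{Eq:Intertwine}, the range of $r_\psi$ reduces the compression of $x$ to $\psi^\perp$, which acts there as $X^\circ(f)$. Also $r_\psi^*x\psi=\sqrt t\,\xi$. The Schur complement formula gives $1/G=z-(1+t)\Sigma$ and
\[
\im(1/G_\psi) \geq \im(z-t\Sigma) \geq \tfrac{t}{1+t}\im(1/G) \quad \text{on } \mf C^+.
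\]
The right-hand side is bounded away from $0$ near each point of $U_f$. So $G_\psi$ is bounded there, and the measure is absolutely continuous on $U_f$. Its density $\frac{1}{\pi}|G_\psi|^2\im(1/G_\psi)$ is positive a.e., because the boundary values of $G_\psi$ are non-zero a.e.
\end{proof}

\begin{Lemma}
\label{Lemma:Central}
Let $\mc C \subset \mc D$ be a unital $C^*$-subalgebra containing $x$, and $\tau$ a positive functional on $\mc C$ with $\tau[xa]=\tau[ax]$ for all $a \in \mc C$. There are finite positive measures $m_\pm$ on $U_f$ such that for $k \in C_c(U_f)$ and $a \in \mc C$,
\[
\tau[k(x)a]=\int k(\lambda)\,\theta_{u_\lambda}[a]\,dm_+(\lambda)+\int k(\lambda)\,\theta_{\tilde u_\lambda}[a]\,dm_-(\lambda).
\]
\end{Lemma}

\begin{proof}
For continuous $0 \leq k \leq 1$, such a $\tau$ is the sum of $\tau[k(x)\,\cdot]$ and $\tau[(1-k(x))\,\cdot]$, which are of the same kind. So an extreme point among such states kills $(x-\lambda)^2$ for some $\lambda$. For it, the formula follows from Lemma~\ref{Lemma:Eigen}(a) if $\lambda \in U_f$, and holds with $m_\pm=0$ otherwise. Now use the Krein--Milman theorem and take vague limits of the measures.
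\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(e)]
Here $\Phi$ is a trace, so $\mc N_0$ is a II$_1$ factor by (d).

\emph{Uniqueness of the trace.} Let $R=(z-x)^{-1}$, with $z \to \lambda \in U_f$. By \eqref{Eq:Factor} and its adjoint, the normalizations of $R\Omega$ and $R^*\Omega$ are asymptotically fixed by $\ell(u_\lambda)$ and $\ell(\tilde u_\lambda)$, respectively. By traciality they define the same state on $\mc A$. Hence $\theta_{u_\lambda}=\theta_{\tilde u_\lambda}$ on $\mc A$.

A tracial state on $\mc J$ extends to a tracial state $\tau$ on $\mc A$. By Lemma~\ref{Lemma:Central},
\[
\tau[k(x)a]=\int k(\lambda)\,\theta_{u_\lambda}[a]\,dm(\lambda),
\]
where $m$ is the $\tau$-distribution of $x$, restricted to $U_f$. For $u=u_\lambda$, let $\nu_\lambda$ be the spectral measure of $x$ at the non-zero wandering vector $\ell(v(u))\Omega_u$, restricted to $U_f$. By Lemma~\ref{Lemma:Second}(a), for $k,k' \in C_c(U_f)$,
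\[
\tau[k(x)X(g)k'(x)X(g)]=\int kk'\,\theta_{u_\lambda}[X(g)]^2\,dm+\iint k(\lambda)k'(\lambda')\,d\nu_\lambda(\lambda')\,dm(\lambda).
\]
So the measure $d\nu_\lambda(\lambda')\,dm(\lambda)$ is symmetric. Each $\nu_\lambda$ is equivalent to Lebesgue measure by Lemma~\ref{Lemma:Lebesgue}. Comparing the two marginals, $m$ is absolutely continuous, say $m=\varrho\,\mu_f$ on $U_f$. The same symmetry holds for $\Phi$ in place of $\tau$. So $\varrho(\lambda)=\varrho(\lambda')$ a.e., and $\varrho$ is constant. Thus $\tau=\varrho\,\Phi$ on $k(x)\mc A$. By traciality and simplicity, this equality holds on $\mc J$.

\emph{Absence of property $\Gamma$.} Suppose $(y_n)$ is a central net of unitaries of trace zero in $\mc N_0$. It tends weakly to $0$. Let $\tau$ be a limit point of the vector functionals of $y_n\Omega$ on $\mc C=C^*(\mc A,\ell(\mc H^\circ))$. Right multiplication by $X(b)$ is $X^r(b')$, where $b'$ is right multiplication by $b$, and it commutes with $\mc C$ modulo compact operators. Therefore $\tau[aa']=\tau[a'a]$ for $a \in \mc A$ and $a' \in \mc C$. Also $\tau=\Phi$ on $\mc J$, so in Lemma~\ref{Lemma:Central}, $m_++m_-=\mu_f$ on $U_f$.

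Fix a non-zero $k \geq 0$ in $C_c(U_f)$. Every commutator $c=[\ell(w)^*,\ell(w')^*]$ kills all the vectors $\Omega_u$. So $\tau[k(x)c^*c\,k(x)]=0$, and $\tau$ vanishes on $\mc C\,c\,k(x)$. With $a=k(x)X(g)k(x)$, we get
\[
\tau[ac^*ca]=\tau\bigl[X(g)k(x)ac^* \cdot c\,k(x)\bigr]=0.
\]
Choose $\lambda$ in the support of $m_+$ or $m_-$ with $k(\lambda)>0$, and let $u$ be $u_\lambda$ or $\tilde u_\lambda$ accordingly. By Lemma~\ref{Lemma:Central} and continuity, every such $c$ kills $k(x)X(g)\Omega_u$. So it kills $k(x)\psi$, where $\psi=\ell(v(u))\Omega_u$. Consequently
\[
\ip{k(x)\psi}{\psi}=\ip{k(x)\psi}{\ell(v(u))\ell(u)^n\Omega_u}=\ip{k(x)\psi}{\ell(u)^n\psi}.
\]
The right-hand side tends to $0$ as $n \to \infty$, because $\psi$ is wandering. The left-hand side is positive by Lemma~\ref{Lemma:Lebesgue}, a contradiction.
\end{proof}

\begin{thebibliography}{Dy2}

\bibitem[AO]{AO} C.~Akemann and P.~Ostrand, \emph{On a tensor product $C^*$-algebra associated with the free group on two generators}, J. Math. Soc. Japan \textbf{27} (1975).

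\bibitem[AM]{AM} M.~Anshelevich and J.~Mashburn, \emph{Fock representation of free convolution powers}, arXiv:2207.12481.

\bibitem[BB]{BB} S.~Belinschi and H.~Bercovici, \emph{Atoms and regularity for measures in a partially defined free convolution semigroup}, Math. Z. \textbf{248} (2004).

\bibitem[Bi]{Bi} P.~Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. \textbf{46} (1997).

\bibitem[CP]{CP} R.~Carey and J.~Pincus, \emph{Unitary equivalence modulo the trace class for self-adjoint operators}, Amer. J. Math. \textbf{98} (1976).

\bibitem[CJ]{CJ} I.~Charlesworth and D.~Jekel, \emph{Operator models and analytic subordination for operator-valued free convolution powers}, arXiv:2501.09690.

\bibitem[CS]{CS} I.~Charlesworth and D.~Shlyakhtenko, \emph{Free entropy dimension and regularity of non-commutative polynomials}, J. Funct. Anal. \textbf{271} (2016).

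\bibitem[Da]{Da} Y.~Dabrowski, \emph{A note about proving non-$\Gamma$ under a finite non-microstates free Fisher information assumption}, J. Funct. Anal. \textbf{258} (2010).

\bibitem[Dy1]{Dy1} K.~Dykema, \emph{Free products of finite dimensional and other von Neumann algebras with respect to non-tracial states}, Fields Inst. Commun. \textbf{12} (1997).

\bibitem[Dy2]{Dy2} K.~Dykema, \emph{Simplicity and the stable rank of some free product $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{351} (1999).

\bibitem[Iv]{Iv} N.~Ivanov, \emph{On the structure of some reduced amalgamated free product $C^*$-algebras}, Internat. J. Math. \textbf{22} (2011).

\bibitem[NS]{NS} A.~Nica and R.~Speicher, \emph{On the multiplication of free $N$-tuples of noncommutative random variables}, Amer. J. Math. \textbf{118} (1996).

\bibitem[Pa]{Pa} W.~Paschke, \emph{Pure eigenstates for the sum of generators of the free group}, arXiv:math/9906158.

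\bibitem[Po]{Po} G.~Popescu, \emph{Isometric dilations for infinite sequences of noncommuting operators}, Trans. Amer. Math. Soc. \textbf{316} (1989).

\bibitem[RS]{RS} M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics III: Scattering theory}, Academic Press, 1979.

\bibitem[Ri]{Ri} \'E.~Ricard, \emph{The von Neumann algebras generated by $t$-gaussians}, Ann. Inst. Fourier \textbf{56} (2006).

\bibitem[Ue]{Ue} Y.~Ueda, \emph{Factoriality, type classification and fullness for free product von Neumann algebras}, Adv. Math. \textbf{228} (2011).

\bibitem[Ya]{Ya} Z.~Yang, \emph{On von Neumann algebras generated by free Poisson random weights}, arXiv:2504.03087.

\end{thebibliography}

\end{document}
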